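\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FS}{\alf^{\Z}}
\newcommand{\lang}{\mathcal{B}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\Ms}{\mathcal{M}_\sigma}
\newcommand{\dbar}{\bar d}
\newcommand{\dbarm}{\bar d_{\mathcal M}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\id}{\mathrm{id}}

\title{An isomorphism theorem for $\dbar$-stable shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

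\begin{document}

\begin{abstract}
Shift spaces with the $\dbar$-shadowing property have been proposed as topological counterparts of Bernoulli systems, and all of them are $\dbar$-stable. We prove a counterpart of Ornstein's isomorphism theorem for $\dbar$-stable shift spaces. Two shift spaces are \emph{uniformly isomorphic} if they are conjugate by a Borel map which, together with its inverse, is a limit of sliding block codes uniformly over all invariant measures. Such a map identifies the simplices of invariant measures with their weak$^*$ and $\dbar$ topologies, the isomorphism types of all measures, and the pressure functionals. Consider $\dbar$-stable shift spaces whose measure of maximal entropy is unique and Bernoulli. We show that entropy is a complete invariant for those without periodic points. Entropy and the zeta function together are complete for those with finitely many periodic points, and for those with a closing property. The hypotheses are themselves invariants, so we also obtain an intrinsic description of the shift spaces uniformly isomorphic to a full shift. The theorem applies to some minimal shift spaces. It also shows that the zeta function classifies mixing shifts of finite type, shifts with specification, and mixing hyperbolic basic sets up to uniform isomorphism.
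\end{abstract}
\maketitle

Let $\alf$ be a finite alphabet and let $\sigma$ be the shift on $\FS$. For a shift space $X\subseteq\FS$ we write $\Ms(X)$ for its simplex of invariant probability measures. Besides the weak$^*$ topology, this simplex carries Ornstein's metric $\dbarm$. Ornstein's theory \cite{Ornstein} says two things about a single measure. First, the Bernoulli measures are the \emph{finitely determined} ones, that is, those for which closeness in distribution and in entropy forces closeness in $\dbarm$. Second, entropy classifies these measures up to isomorphism.

The first statement has inspired conditions on entire shift spaces. Konieczny, Kupsa and Kwietniak \cite{KKK} introduced $\dbar$-approachability and $\dbar$-shadowing as topological versions of Bernoullicity. Austin \cite{Austin} calls $X$ \emph{$\dbar$-stable} if invariant measures that are weak$^*$ close to $\Ms(X)$ are also $\dbarm$-close to it. Can, Konieczny, Kupsa and Kwietniak \cite{CKKK} proved that $\dbar$-shadowing implies $\dbar$-stability, and showed by minimal and proximal examples that these conditions reach well beyond specification. The purpose of this paper is to extend the analogy to the second statement, the isomorphism theorem.

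We first need a suitable notion of isomorphism. A measure-theoretic isomorphism between two processes is a map which, like its inverse, is a limit in measure of sliding block codes. For shift spaces we ask for the same thing uniformly over the simplex. Thus a \emph{uniform isomorphism} from $X$ to $Y$ is a Borel conjugacy $\phi$, defined off sets that are null for every invariant measure, such that
\begin{equation}\label{eq:uniform}
\lim_{j\to\infty}\ \sup_{\mu\in\Ms(X)}\mu\{x:\phi_j(x)_0\neq\phi(x)_0\}=0
\end{equation}
for some sliding block codes $\phi_j$, and the same holds for $\phi^{-1}$. It induces an affine bijection $\Ms(X)\to\Ms(Y)$ which is a homeomorphism in both topologies and sends each measure to an isomorphic one. It also matches the continuous potentials on $X$ and $Y$, preserving pressure and equilibrium states (Proposition~\ref{prop:invariants}).

Let us call a shift space \emph{finitely determined} if it is $\dbar$-stable and has a unique measure of maximal entropy, which is Bernoulli. Our main result, Theorem~\ref{thm:main}, concerns two finitely determined shift spaces $X$ and $Y$ of positive entropy. Suppose that both have finitely many periodic points, or that both have the \emph{closing property}, which says that long words are Hamming close to periodic words. Then
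\begin{equation}\label{eq:main}
X\text{ and }Y\text{ are uniformly isomorphic}\iff h(X)=h(Y)\text{ and }\zeta_X=\zeta_Y,
\end{equation}
where $\zeta$ is the zeta function. Moreover, every isomorphism between the measures of maximal entropy then extends to a uniform isomorphism.

It follows that for each $h>0$ there is, up to uniform isomorphism, exactly one finitely determined shift space of entropy $h$ without periodic points (Corollary~\ref{cor:aperiodic}). There is also a converse to the theorem. For instance, a shift space is uniformly isomorphic to the full shift on $k$ symbols if and only if it is finitely determined, has the closing property, and has $k^n$ points of period $n$ for every $n$ (Corollary~\ref{cor:char}). So $\dbar$-stability, with Bernoullicity at maximal entropy, does for shift spaces what finite determination does for measures.

Let us compare this with earlier classification results. For mixing shifts of finite type of equal entropy, the theorems of Adler and Marcus \cite{AM} and of Keane and Smorodinsky \cite{KS} give continuous conjugacies between sets that carry the measures of maximal entropy, but not all measures. Hochman \cite{Hochman13} treated all measures at once. He proved that mixing shifts of finite type of equal entropy, and many systems that contain large shifts of finite type, become Borel isomorphic once periodic points and a universally null set are removed. The null set was later eliminated \cite{BBG,Hochman19}, and the underlying embedding theorem was extended to systems with weak forms of specification \cite{QS,Burguet,CM}. These isomorphisms come from a Cantor--Bernstein argument, which gives no continuity of the induced map on measures. Hochman asked how much continuity can be achieved, and Salo \cite{Salo} showed that continuity off the periodic points already forces two transitive shifts of finite type to be conjugate. The equivalence \eqref{eq:main} shows that continuity in the sense of \eqref{eq:uniform} can be achieved as soon as the periodic points can be matched. We are not aware of an earlier proof of this even for shifts of finite type, and our proof uses no Markov structure.

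Borel conjugacies inducing homeomorphisms of simplices were used by Downarowicz \cite{Downarowicz} to build a minimal model of a given system, whereas here both systems are prescribed. Theorem~\ref{thm:main} can also be read as a dynamical version of the uniqueness and homogeneity of the Poulsen simplex \cite{LOS}.

Several ingredients of the proof are classical. We use Ornstein's theorems for the measures of maximal entropy, and we follow him in matching words by the marriage lemma. Adding the two directions of coding in turn as conditions on joinings is the method of Burton and Rothstein, see \cite{BKS}. We also use Krieger's markers \cite{Krieger} and an error-correcting comma-free code. The new difficulty is that one code has to serve all measures, with no entropy to spare. Below maximal entropy we recover lost entropy by an expansion argument. Near maximal entropy this is impossible, and there we tie all codes in advance to one isomorphism of the Bernoulli measures. Periodic orbits are rematched at every step.

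Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:vs} we state the theorem and prove its converse. Sections~\ref{sec:matching} and~\ref{sec:construction} contain the proof. In Section~\ref{sec:examples} we apply the theorem to systems with specification and construct minimal examples.

\section{Definitions}\label{sec:def}

\subsection{Shift spaces, words and codes}
A \emph{shift space} is a nonempty closed set $X\subseteq\FS$ with $\sigma(X)=X$. All our shift spaces are two-sided, and we may assume that they share one alphabet $\alf$ with $a\ge2$ letters. Positions in a word are numbered from $0$. The set of words of length $n$ appearing in $X$ is $\lang_n(X)$, and $\lang(X)=\bigcup_n\lang_n(X)$. The topological entropy $h(X)$ satisfies
\[
e^{nh(X)}\le|\lang_n(X)|\le e^{nh(X)+o(n)}.
\]

For $u\in\alf^n$ let $u^\infty\in\FS$ be the point of period $n$ that reads $u$ on $[0,n)$. The word $u$ is \emph{primitive} if $n$ is the least period of $u^\infty$. We put $\per_n(X)=\{u\in\alf^n:u^\infty\in X\}$ and $\zeta_X(z)=\exp\sum_n|\per_n(X)|z^n/n$. Thus $\zeta_X=\zeta_Y$ if and only if there is a shift-commuting bijection between the periodic points of $X$ and those of $Y$.

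A \emph{block code} is a continuous map $\phi\colon\FS\to\FS$ commuting with $\sigma$. Every continuous shift-commuting map $X\to\FS$ extends to a block code. For a word $u$ we let $\phi u$ be the word of the same length with $(\phi u)^\infty=\phi(u^\infty)$.

For $u,v\in\alf^n$ let $d(u,v)$ be the proportion of positions at which $u$ and $v$ differ. A closed $d$-ball of radius $t$ has at most $e^{nJ(t)}$ elements, where
\[
J(t)=H(\min\{t,1/2\})+t\log a
\]
and $H$ is the binary entropy function. Note that $J(t)\to0$ as $t\to0$. A map defined on a subset of $\alf^n$ has \emph{loss at most $\eps$} if it is at most $e^{\eps n}$-to-one. Such bounds add under composition. A map that moves each word by at most $t$ has loss at most $J(t)$.

\subsection{Invariant measures and the metric $\dbarm$}
Unless we say otherwise, limits and neighborhoods of measures refer to the weak$^*$ topology on the invariant measures of $\FS$ or of $\FS\times\FS$. Points of the product are written $(x,y)$. We let $\m_u$ be the invariant probability measure on the orbit of $u^\infty$. If $|u|=|v|$, then $\m_{u,v}$ is the one on the orbit of $(u^\infty,v^\infty)$.

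The distance $\dbarm(\mu,\nu)$ is the minimum of $\lambda\{x_0\ne y_0\}$ over joinings $\lambda$ of $\mu$ and $\nu$. This metric is complete. Entropy is uniformly continuous for $\dbarm$ and weak$^*$ upper semicontinuous. A measure is \emph{Bernoulli} if it is isomorphic to an i.i.d.\ process. We use the following theorems of Ornstein, see \cite{Ornstein,Shields}.
\begin{enumerate}[(O1)]
\item Bernoulli measures of equal entropy are isomorphic.
\item If $\mu$ is Bernoulli, the $\mu_k$ are ergodic, $\mu_k\to\mu$ and $h(\mu_k)\to h(\mu)$, then $\dbarm(\mu_k,\mu)\to0$.
\item A $\dbarm$-limit of Bernoulli measures is Bernoulli.
\end{enumerate}

\subsection{Finitely determined shift spaces}
The first of the following notions is due to Austin \cite{Austin}. It is called $\dbarm$-stability in \cite{CKKK}.

\begin{defn}
A shift space $X$ is \emph{$\dbar$-stable} if for each $\eps>0$ all measures $\nu$ in some neighborhood of $\Ms(X)$ in $\Ms(\FS)$ satisfy $\dbarm(\nu,\Ms(X))<\eps$. It is \emph{finitely determined} if, in addition, it has a unique measure of maximal entropy $\mu_X$ and $\mu_X$ is Bernoulli. It has the \emph{closing property} if $\per_n(X)\ne\emptyset$ for large $n$ and
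\[
\lim_{n\to\infty}\ \max_{u\in\lang_n(X)}d(u,\per_n(X))=0.
\]
\end{defn}

The closing property gives $|\per_n(X)|=e^{nh(X)+o(n)}$, so in its presence $\zeta_X$ determines $h(X)$.

\subsection{Uniform isomorphisms}
An invariant Borel subset of $X$ is \emph{full} if it has measure one for all $\mu\in\Ms(X)$. A full set contains all periodic points.

\begin{defn}\label{def:uniform}
A \emph{uniform isomorphism} from $X$ to $Y$ is a shift-commuting Borel bijection $\phi$ between full subsets of $X$ and $Y$ such that \eqref{eq:uniform} holds for some block codes $\phi_j$, and the analogous condition on $Y$ holds for $\phi^{-1}$.
\end{defn}

The codes $\phi_j$ are not required to map $X$ into $Y$.

\section{Uniform isomorphism vs.\ $\dbar$-stability}\label{sec:vs}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be finitely determined shift spaces of positive entropy. Assume that both have finitely many periodic points (possibly none), or that both have the closing property. Then $X$ and $Y$ are uniformly isomorphic if and only if $h(X)=h(Y)$ and $\zeta_X=\zeta_Y$. In that case every isomorphism $\theta\colon(X,\mu_X,\sigma)\to(Y,\mu_Y,\sigma)$ agrees $\mu_X$-almost everywhere with a uniform isomorphism.
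\end{thm}

In this section we prove the necessity of the two equalities and the invariance of the hypotheses. We begin by expressing $\dbar$-stability in terms of words. A word of length $n$ is \emph{$N$-regular} for $X$ if it is a concatenation of at most $n/N$ pieces, each of which is a word from $\lang(X)$ or a single letter.

\begin{lem}\label{lem:words}
For a shift space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $\dbar$-stable;
\item if $u_k$ are words and all limit points of $(\m_{u_k})$ lie in $\Ms(X)$, then $d(u_k,\lang_{|u_k|}(X))\to0$;
\item the supremum of $d(u,\lang_{|u|}(X))$ over $N$-regular words $u$ tends to $0$ as $N\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u\in\alf^n$ and let $\lambda$ be a joining of $\mu\in\Ms(X)$ with $\m_u$. By invariance, $\lambda\{x_0\ne y_0\}$ is the conditional expectation of $d(x_{[0,n)},u)$ given $y=u^\infty$. Hence $d(u,\lang_n(X))\le\dbarm(\m_u,\Ms(X))$, and (1) implies (2).

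If $u$ is $N$-regular and $w\notin\lang(X)$, then every appearance of $w$ in $u^\infty$ contains the last letter of a piece. So $\m_u[w]\le|w|/N$, and (2) implies (3).

Assume (3) and choose $N$ for which the supremum is less than $\eps$. Let $\nu$ satisfy $\nu\{x_{[0,N)}\notin\lang(X)\}<\eps$, and let $n$ be a multiple of $N$. Cut $x_{[0,n)}$ into blocks of length $N$, replace the blocks outside $\lang(X)$ by blocks from $\lang(X)$, and apply (3). We get $v(x)\in\lang_n(X)$ with $\int d(x_{[0,n)},v(x))\,d\nu<2\eps$. Any limit point of $\int\m_{x_{[0,n)},v(x)}\,d\nu$ as $n\to\infty$ joins $\nu$ with a measure on $X$. Thus $\dbarm(\nu,\Ms(X))\le2\eps$.
\end{proof}

\begin{prop}\label{prop:invariants}
Let $\phi$ be a uniform isomorphism between shift spaces $X$ and $Y$.
\begin{enumerate}
\item The map $\phi_*\colon\Ms(X)\to\Ms(Y)$ is an affine weak$^*$ homeomorphism sending each measure to an isomorphic one. Both $\phi_*$ and its inverse are uniformly continuous for $\dbarm$. Moreover, $h(X)=h(Y)$ and $\zeta_X=\zeta_Y$.
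\item For every $f\in C(Y)$ there is $\tilde f\in C(X)$ with $\int\tilde f\,d\mu=\int f\,d\phi_*\mu$ for all $\mu\in\Ms(X)$. Hence $\tilde f$ and $f$ have the same pressure, and $\phi_*$ matches their equilibrium states.
\item If $X$ is $\dbar$-stable, then so is $Y$. If in addition $X$ has the closing property, then so does $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi_j$ and $\psi_j$ be block codes approximating $\phi$ and $\psi=\phi^{-1}$, and let $\eps_j$ be the supremum in \eqref{eq:uniform}.

(1) The maps $(\phi_j)_*$ are weak$^*$ continuous and $\dbarm$-Lipschitz. They converge to $\phi_*$ uniformly on $\Ms(X)$ with respect to $\dbarm$. The same holds for $\psi$, which gives the continuity statements. The rest holds for any Borel conjugacy between full sets.

(2) Extend $f$ continuously to $\FS$. Then $\int|f\circ\phi_j-f\circ\phi|\,d\mu\to0$ uniformly in $\mu\in\Ms(X)$. After passing to a subsequence, the functions $g_j=f\circ\phi_{j+1}-f\circ\phi_j$ satisfy $|\int g_j\,d\mu|<2^{-j}$ for all such $\mu$. A sufficiently long Birkhoff average $g_j'$ of $g_j$ then satisfies $|g_j'|<2^{-j}$ on $X$. Take $\tilde f=f\circ\phi_1+\sum_jg_j'$ and apply the variational principle.

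(3) Let $\nu_k\in\Ms(\FS)$ converge to $\nu\in\Ms(Y)$. We need to show that $\dbarm(\nu_k,\Ms(Y))\to0$. Put $\lambda=(\psi,\id)_*\nu$. If $j_k\to\infty$ slowly enough, then $(\psi_{j_k},\id)_*\nu_k\to\lambda$. By $\dbar$-stability of $X$, the first marginals of these measures are at $\dbarm$-distance $o(1)$ from some $\mu_k\in\Ms(X)$. Composing joinings, we obtain joinings $\lambda_k$ of $\mu_k$ and $\nu_k$ with $\lambda_k\to\lambda$. For every $j$,
\[
\limsup_{k\to\infty}\lambda_k\{y_0\ne\phi(x)_0\}\le\eps_j+\lambda\{y_0\ne\phi_j(x)_0\}\le2\eps_j .
\]
Hence $\dbarm(\phi_*\mu_k,\nu_k)\to0$.

For the closing property, take $v_k\in\lang_{n_k}(Y)$ with $n_k\to\infty$. We may assume that $\nu_k=\m_{v_k}$ converges to some $\nu\in\Ms(Y)$. Lemma~\ref{lem:words} and the closing property of $X$ give $u_k\in\per_{n_k}(X)$ with $d(u_k,\psi_{j_k}v_k)\to0$. We have $\phi(u_k^\infty)=w_k^\infty$ for some $w_k\in\per_{n_k}(Y)$. The estimate above, with $\lambda_k=\m_{u_k,v_k}$, shows that $d(v_k,w_k)\to0$.
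\end{proof}

Together with Theorem~\ref{thm:main}, this describes the uniform isomorphism classes among all shift spaces.

\begin{cor}\label{cor:char}
Let $X$ be a finitely determined shift space of positive entropy, and let $Y$ be any shift space.
\begin{enumerate}
\item If $X$ has finitely many periodic points, then $Y$ is uniformly isomorphic to $X$ if and only if $Y$ is finitely determined, $h(Y)=h(X)$ and $\zeta_Y=\zeta_X$.
\item If $X$ has the closing property, then $Y$ is uniformly isomorphic to $X$ if and only if $Y$ is finitely determined, has the closing property, and $\zeta_Y=\zeta_X$.
\end{enumerate}
\end{cor}

\section{Matching the words of two shift spaces}\label{sec:matching}

Throughout Sections~\ref{sec:matching} and~\ref{sec:construction}, the shift spaces $X$ and $Y$ are as in Theorem~\ref{thm:main}, with $h(X)=h(Y)=h>0$ and $\zeta_X=\zeta_Y$. We refer to the two alternatives in the theorem as the \emph{finite case} and the \emph{closing case}. We fix an isomorphism $\theta$ from $\mu_X$ to $\mu_Y$, which exists by (O1), and put $\lambda_\theta=(\id,\theta)_*\mu_X$. The letter $Z$ stands for either $X$ or $Y$.

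\subsection{The words to be matched}
In the finite case let $E_n(Z)=\lang_n(Z)$. In the closing case let $E_n(Z)$ be the set of primitive words in $\per_n(Z)$, so that $|E_n(X)|=|E_n(Y)|$.

\begin{lem}\label{lem:omega}
There is a function $\omega$ with $\omega(N)\to0$ as $N\to\infty$ such that, for large $N$, every word $u$ that is $N$-regular for $Z$ satisfies $d(u,E_{|u|}(Z))\le\omega(N)$. In particular, $|E_n(Z)|=e^{nh+o(n)}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:words}, it is enough to show in the closing case that all $u\in\lang_n(Z)$ are within $o(1)$ of $E_n(Z)$. Fix $0<\tau<1/4$ and put $k=\lfloor\tau n\rfloor$. For $w\in\lang_k(Z)$, replace the last $k$ letters of $u$ by $w$. By Lemma~\ref{lem:words} and the closing property, the result is within $o(1)$ of some $z\in\per_n(Z)$.

If $z$ is not primitive, then $z^\infty$ has a period at most $n/2$, and hence a period $p\in[k,n-k]$. Then $w$ differs in $o(n)$ places from $u_{[n-k-p,n-p)}$. This holds for only $e^{o(n)}$ words $w$, while $|\lang_k(Z)|\ge e^{kh}$. So for large $n$ some $w$ leads to a primitive $z$, and $d(u,z)\le\tau+o(1)$.
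\end{proof}

\subsection{Large and small sets of words}
Given $s>0$, we call a set $S\subseteq\alf^n$ \emph{$s$-large} if $|S|\ge e^{n(h-s)}$, and \emph{$s$-small} otherwise. The next lemma is a variant of the blowing-up property of Marton and Shields \cite{MS}. Apart from the existence of $\theta$, it is the only place where we need Bernoullicity.

\begin{lem}\label{lem:large}
For every neighborhood $\W$ of $\lambda_\theta$ there is $s>0$ such that, for all large $n$, any two $s$-large sets $S\subseteq\lang_n(X)$ and $T\subseteq\lang_n(Y)$ contain words $u\in S$ and $v\in T$ with $\m_{u,v}\in\W$.
\end{lem}
\begin{proof}
Otherwise there are sets $S_n$ and $T_n$ with no such pair and with $\frac1n\log|S_n|\to h$ and $\frac1n\log|T_n|\to h$, for $n$ in some sequence tending to infinity. Concatenate independent uniformly distributed words from $S_n$, and shift the result by a uniformly distributed phase $t\in\Z/n\Z$. The law $\mu_n$ of the resulting sequence $z$ is ergodic and has entropy $\frac1n\log|S_n|$. Every limit point of $(\mu_n)$ lies in $\Ms(X)$ and has entropy at least $h$. So $\mu_n\to\mu_X$, and $\dbarm(\mu_n,\mu_X)\to0$ by (O2).

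Extend an optimal joining of $\mu_n$ and $\mu_X$ to an invariant law of the triple $(t,z,x)$. Since $\mu_X$ is weakly mixing, $x$ is independent of $t$. Conditioning on $t=0$, we obtain a coupling of a random $u\in S_n$ with a $\mu_X$-distributed word $x_{[0,n)}$. By invariance, the expected value of $d(u,x_{[0,n)})$ is $\dbarm(\mu_n,\mu_X)$.

Do the same for $T_n$, and glue the two couplings along the law of $(x_{[0,n)},y_{[0,n)})$ under $\lambda_\theta$. The ergodic theorem for $\lambda_\theta$ shows that $\m_{u,v}\to\lambda_\theta$ in probability. This is a contradiction.
\end{proof}

Small sets grow exponentially when we allow a short interval to be rewritten.

\begin{lem}\label{lem:small}
Let $s,\eta>0$ and let $q\ge2$ be an integer. For all large $n$ and every $s$-small $T\subseteq\lang_n(Z)$ there is $T^+\subseteq E_n(Z)$ with
\[
|T^+|\ge e^{ns/(2q)}|T|
\]
such that each word of $T^+$ is obtained from a word of $T$ by overwriting an interval of length at most $n/q+1$ and changing at most $\eta n$ further letters.
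\end{lem}
\begin{proof}
Divide $[0,n)$ into intervals $I_1,\dots,I_q$ whose lengths are within $1$ of $n/q$. Let $T_j$ be the projection of $T$ to the coordinates outside $I_j$. The Loomis--Whitney inequality \cite{LW} says that $\prod_j|T_j|\ge|T|^{q-1}$. So for some $j$ we have
\[
|T_j|\ge|T|^{1-1/q}\ge e^{-n(h-s)/q}|T|.
\]
Filling $I_j$ with all words from $\lang_{|I_j|}(Z)$, we obtain at least $e^{ns/q-h}|T|$ words. They are $(n/3)$-regular. Moving them into $E_n(Z)$ by Lemma~\ref{lem:omega} changes $o(n)$ letters and has loss $o(1)$.
\end{proof}

\subsection{Admissible costs}
We record the requirements on the future isomorphism in a single function. A \emph{cost} is a function of the form
\[
\Phi(\lambda)=\max_{1\le i\le k}\bigl(\lambda(D_i)-t_i\bigr)
\]
on the invariant measures of $\FS\times\FS$, where the $D_i$ are clopen sets and $t_i\ge0$. Costs are convex, continuous and at most $1$. The basic example comes from a block code $\phi$:
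\[
e_\phi(\lambda)=\lambda\{y_0\ne\phi(x)_0\}.
\]
We write $\Phi(u,v)=\Phi(\m_{u,v})$, so that $e_\phi(u,v)=d(\phi u,v)$. This value does not change when $u$ and $v$ are cyclically rotated together. If all $D_i$ depend only on the coordinates in $[-r,r]$, we call $\rho=2r+1$ a \emph{width} of $\Phi$. For $u,v\in\alf^n$, counting visits to the sets $D_i$ gives the following rules.
\begin{enumerate}[(C1)]
\item Changing one letter of $u$ or $v$ changes $n\Phi(u,v)$ by at most $\rho$.
\item Overwriting an interval of length $\ell$ changes $n\Phi(u,v)$ by at most $\ell+\rho$.
\item If $u=u^1\cdots u^k$ and $v=v^1\cdots v^k$ with $|u^j|=|v^j|$, then $n\Phi(u,v)\le\rho k+\sum_j|u^j|\Phi(u^j,v^j)$.
\end{enumerate}

\begin{defn}
A cost $\Phi$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}[({A}1)]
\item $\Phi(\lambda_\theta)\le0$.
\item There are maps $f_n\colon\lang_n(X)\to\lang_n(Y)$ and $g_n\colon\lang_n(Y)\to\lang_n(X)$, $n\ge1$, with loss $o(1)$ such that $\Phi(u,f_nu)\le o(1)$ and $\Phi(g_nv,v)\le o(1)$, uniformly in $u$ and $v$.
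\item There is a shift-commuting bijection $\beta$ from the periodic points of $X$ to those of $Y$ such that $\Phi\le0$ on the orbit measure of every pair $(x,\beta(x))$.
\end{enumerate}
\end{defn}

This notion is symmetric in $X$ and $Y$. The zero cost is admissible, because the entropies and the zeta functions agree. A cost bounded above by an admissible cost is admissible. We will verify (A2) and (A3) by means of the marriage lemma.

\begin{lem}\label{lem:hall}
Let $\Phi$ be a cost, let $s>0$, and put $R_n=\{(u,v)\in E_n(X)\times E_n(Y):\Phi(u,v)\le0\}$. Suppose that for all $n\ge n_0$, $S\subseteq E_n(X)$ and $T\subseteq E_n(Y)$ we have:
\begin{enumerate}[(M1)]
\item if $S$ and $T$ are $s$-large, then $R_n$ meets $S\times T$;
\item if $S$ is $s$-small, then $|R_n(S)|\ge|S|$, and if $T$ is $s$-small, then $|R_n^{-1}(T)|\ge|T|$.
\end{enumerate}
Then $\Phi$ satisfies {\rm(A2)}. In the closing case, for every $n\ge n_0$ there is a bijection as in {\rm(A3)} between the points of least period $n$.
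\end{lem}
\begin{proof}
Put $K_n=\lceil2|E_n(X)|/|E_n(Y)|\rceil=e^{o(n)}$. If $S$ is $s$-large, then $E_n(Y)\setminus R_n(S)$ is $s$-small by (M1). For large $n$ this gives $|R_n(S)|\ge|E_n(Y)|/2$. Together with (M2), we get $K_n|R_n(S)|\ge|S|$ for all $S$. By Hall's theorem, $R_n$ contains the graph of an at most $K_n$-to-one map $E_n(X)\to E_n(Y)$. We obtain $f_n$ by composing it with a nearest point map $\lang_n(X)\to E_n(X)$ and using (C1). The construction of $g_n$ is symmetric.

In the closing case, let $n\ge n_0$ and let $S$ be $s$-large. The set $T=E_n(Y)\setminus R_n(S)$ is $s$-small and $R_n^{-1}(T)$ misses $S$. Hence $|T|\le|E_n(X)|-|S|$, which means that $|R_n(S)|\ge|S|$. So Hall's condition holds for all $S$. Every rotation class of primitive words has exactly $n$ elements, and $R_n$ is invariant under simultaneous rotation. Therefore Hall's condition holds for rotation classes too. Match the classes, choose a pair from $R_n$ for each matched pair of classes, and extend by rotation.
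\end{proof}

\section{Construction of the isomorphism}\label{sec:construction}

Our aim is Proposition~\ref{prop:step}. It says that, after relaxing an admissible cost slightly, we can add the requirement that $y$ is close to the image of $x$ under a suitable block code. We will have no control over the window of that code, so Lemma~\ref{lem:large} cannot be applied to the new requirement directly. We therefore start by forcing all future codes to be close to $\theta$ on words that are typical for $\mu_X$.

\subsection{Tying the codes to $\theta$}

\begin{prop}\label{prop:pin}
Let $\Phi$ be admissible and $0<\delta<1$. There are an admissible cost $\Psi\ge\Phi-4\delta$ and a neighborhood $\W$ of $\lambda_\theta$ such that $\Psi<\delta$ on $\W$ and, for all words $u,v,v'$ of equal length,
\begin{equation}\label{eq:pin}
\m_{u,v}\in\W\ \text{ and }\ \Psi(u,v')\le\delta\quad\Longrightarrow\quad d(v,v')\le7\delta.
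\end{equation}
\end{prop}
\begin{proof}
Let $f_n$, $g_n$ and $\beta$ witness the admissibility of $\Phi$. Choose a block code $\vartheta$ with $e_\vartheta(\lambda_\theta)<\delta$. Let $s$ be given by Lemma~\ref{lem:large} for
\[
\W_0=\{\lambda:\Phi(\lambda)<\delta,\ e_\vartheta(\lambda)<\delta\}.
\]
Fix an integer $q>1/\delta$ and $0<\tau<\delta$ with $J(\tau)<s/(4q)$. For a clopen set $V\subseteq\FS$ put
\[
\Phi_V(\lambda)=\max\bigl\{\Phi(\lambda),\ \lambda\{x\in V,\ y_0\ne\vartheta(x)_0\}\bigr\}.
\]
We look for $V$ with $\mu_X(V)>1-\delta$ such that $\Phi_V-4\delta$ is admissible.

\emph{Step 1: typical words.} Choose a block code $\vartheta'$ with $\lambda_\theta\{x_0\ne\vartheta'(y)_0\}<\tau$. We claim that $\mu_X$ has a neighborhood $\mathscr O$ such that every word $u$ with $\m_u\in\mathscr O$ has a partner $p(u)\in\lang_{|u|}(Y)$ with
\begin{equation}\label{eq:partner}
\m_{u,p(u)}\in\W_0\quad\text{and}\quad d(u,\vartheta'p(u))<\tau.
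\end{equation}
Indeed, let $\m_{u_k}\to\mu_X$, and let $\vartheta_j$ be block codes converging to $\theta$ in $\mu_X$-measure. If $j_k\to\infty$ slowly enough, then the words $v_k=\vartheta_{j_k}u_k$ satisfy $\m_{u_k,v_k}\to\lambda_\theta$. By Lemma~\ref{lem:words}(2) we can move $v_k$ into $\lang(Y)$ without changing this limit. So $u_k$ has a partner for large $k$, which proves the claim. By \eqref{eq:partner}, the map $p$ has loss at most $J(\tau)$.

By $\dbar$-stability, for a long word $u\in\lang(X)$ the measure $\m_u$ is $\dbarm$-close to a measure on $X$, which then has small entropy. So $X$ carries an ergodic measure $\mu'\ne\mu_X$. Choose a word $z$ with $\Delta=|\mu'[z]-\mu_X[z]|>0$. Shrink $\mathscr O$ so that $|\nu[z]-\mu_X[z]|<\tau\Delta/6$ for $\nu\in\mathscr O$. Call a word $u$ \emph{typical} if $\m_u\in\mathscr O$.

Let $m$ be large and $u\in\lang_m(X)$. Overwrite the last $\lfloor\tau m\rfloor$ letters of $u$ by the initial segment of a fixed point of $X$ generic for $\mu'$, or of one generic for $\mu_X$. The frequencies of $z$ in the two resulting words differ by $\tau\Delta+o(1)$. So one of them, which we denote by $u^\flat$, satisfies $|\m_{u^\flat}[z]-\mu_X[z]|\ge\tau\Delta/3$. With $\gamma=\tau\Delta/(6|z|)$ we conclude that
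\begin{equation}\label{eq:flat}
\text{no word within distance $\gamma$ of $u^\flat$ is typical.}
\end{equation}

\emph{Step 2: maps with a small loss.} Let
\[
V=\{x:\ x_{[i,i+m)}\text{ is typical for all }-m<i\le0\}.
\]
The pointwise ergodic theorem for $\sigma$ and $\sigma^{-1}$ shows that $\mu_X(V)\to1$ as $m\to\infty$. In this step $o(1)$ denotes quantities that tend to $0$ as $m\to\infty$, uniformly in $n\ge m^2$.

Cut $u\in\lang_n(X)$ into blocks of length $m$ and a shorter remainder. Replace each typical block $b$ by $p(b)$, each other block $b$ by $f_mb$, and the remainder by any word from $\lang(Y)$ of the same length. The result is $(m/2)$-regular, so it is within $o(1)$ of a word $f'u\in\lang_n(Y)$. The map $f'$ has loss at most $J(\tau)+o(1)$. By (C1) and (C3), $\Phi(u,f'u)\le\delta+o(1)$. If $i$ lies in a block that is not typical, then $\sigma^i(u^\infty)\notin V$. On a typical block $b$, the words $\vartheta u$ and $p(b)$ differ in at most $(\delta+o(1))m$ places. Hence $\Phi_V(u,f'u)\le\delta+o(1)$.

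Similarly, cut $v\in\lang_n(Y)$ into blocks, replace each block $b$ by $(g_mb)^\flat$, and replace the remainder by a word from $\lang(X)$. The result is $(m/3)$-regular, so it is within $o(1)$ of a word $g'v\in\lang_n(X)$. The map $g'$ has loss at most $J(\tau)+o(1)$, and $\Phi(g'v,v)\le\tau+o(1)$ by (C1)--(C3). The blocks in which the last correction changes more than $\gamma m$ letters cover a proportion $o(1)$ of positions. By \eqref{eq:flat}, the other blocks of $g'v$ are not typical. So $\m_{g'v}(V)=o(1)$.

We now fix $m$ so large that $\mu_X(V)>1-\delta$ and, for $n\ge m^2$, the maps $f'$ and $g'$ have loss at most $s/(2q)$ and satisfy
\[
\Phi_V(u,f'u)\le2\delta,\qquad\Phi_V(g'v,v)\le2\delta.
\]

\emph{Step 3: removing the loss.} We apply Lemma~\ref{lem:hall} to $\Phi_V-4\delta$. Condition (M1) holds for large $n$, because $\Phi_V<\delta$ on $\W_0$. Let $\rho$ be a width of $\Phi_V$ and let $S\subseteq E_n(X)$ be $s$-small. Then $f'(S)$ is $s$-small, and Lemma~\ref{lem:small} with $\eta=\delta/(2\rho)$ gives $|f'(S)^+|\ge|S|$. For each $v\in f'(S)^+$ there is $u\in S$ with
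\[
\Phi_V(u,v)\le2\delta+\frac1q+\frac{1+\rho}{n}+\frac\delta2\le4\delta,
\]
provided that $n$ is large. The same argument applies to $g'$. So (M1) and (M2) hold for all $n$ from some $n_0$ on.

Let $Q$ be the set of all periodic points of $X$ in the finite case, and the set of those with least period less than $n_0$ in the closing case. Since $Q$ is finite and $\mu_X$ has no atoms, there is a clopen set $V'\subseteq V\setminus Q$ with $\mu_X(V')>1-\delta$. Put $\Psi=\Phi_{V'}-4\delta$, so that $\Phi-4\delta\le\Psi\le\Phi_V-4\delta$. Then $\Psi$ satisfies (A1) and (A2). For (A3) we use $\beta$ on $Q$ and the bijections from Lemma~\ref{lem:hall} elsewhere.

Finally, let $\W=\{\lambda\in\W_0:\lambda\{x\notin V'\}<\delta\}$. Under the assumptions of \eqref{eq:pin} we have $d(v,\vartheta u)<\delta$ and $d(v',\vartheta u)\le5\delta+\delta$. This proves \eqref{eq:pin}.
\end{proof}

\subsection{Two coding lemmas}
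The new code has to reach every word of $Y$ approximately. For this purpose we reserve some words as names for words of $Y$. Concatenations of names will have to be corrected to lie in $\lang(X)$, so the names must stay recognizable after a small proportion of letters is changed.

\begin{lem}\label{lem:names}
Let $\Psi$ be admissible and $\eps>0$. There are $K\in\N$ and $\gamma_0>0$ such that for infinitely many $N$ there is a map $c\colon\lang_N(Y)\to\alf^N$ with the following properties, for all $v,v',v''\in\lang_N(Y)$:
\begin{enumerate}
\item $c(v)$ is a concatenation of $K$ words from $\lang(X)$, and $\Psi(c(v),v)\le\eps$;
\item if $d(c(v),c(v'))\le3\gamma_0$, then $d(v,v')\le\eps$;
\item if $0<t<N$, then $d\bigl((c(v)c(v'))_{[t,t+N)},\,c(v'')\bigr)>3\gamma_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an integer $k\ge4$ with $5/k<\eps$, and $\kappa>0$ with $4(k+1)J(\kappa)<h$. For large $m$ put
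\[
\ell=2k(k+1)m,\qquad N=2\ell+k^2(k+1)m,\qquad 3\gamma_0=\kappa m/N,\qquad K=2k^2+1.
\]
Note that $\gamma_0$ and $K$ do not depend on $m$. Call two words of equal length \emph{near} if they differ in at most $\kappa m$ places. A word of length $j\ge m$ is near at most $e^{jJ(\kappa)}$ words.

Let $g=g_{km}$ be the map from (A2) for $\Psi$. Join distinct $b,b'\in\lang_{km}(Y)$ by an edge if $gb$ and $gb'$ are near. The degrees in this graph are at most $e^{kmJ(\kappa)+o(m)}$. A maximal subset of $\lang_m(X)$ with no two words near has at least $e^{m(h-J(\kappa))}$ elements, which is more. So the graph has a proper coloring $\chi$ by the elements of this subset. We call $\hat b=(gb)\chi(b)$ the \emph{syllable} of $b$. Syllables have length $(k+1)m$, and the syllables of distinct words are not near.

Let $\mathcal S$ be the set of subwords of length $\ell$ of concatenations of syllables. Such a subword meets at most $2k+1$ syllables, so
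\[
|\mathcal S|\le(k+1)m\,|\lang_{km}(Y)|^{2k+1}=e^{\ell h-kmh+o(m)}.
\]
We claim that there is $w\in\lang_{2\ell}(X)$ such that
\begin{enumerate}[(a)]
\item neither half of $w$ is near a word from $\mathcal S$;
\item for $1\le t\le\ell$, the words $w_{[0,2\ell-t)}$ and $w_{[t,2\ell)}$ are not near.
\end{enumerate}
The number of words violating (a) is at most
\[
2|\mathcal S|\,e^{\ell J(\kappa)}|\lang_\ell(X)|\le e^{2\ell h-kmh/2+o(m)}.
\]
A word violating (b) is determined by $t$, its first half, and the positions and values of the discrepancies. So there are at most $\ell\,|\lang_\ell(X)|e^{2\ell J(\kappa)}\le e^{3\ell h/2+o(m)}$ such words. Since $|\lang_{2\ell}(X)|\ge e^{2\ell h}$, the claim holds for large $m$.

For $v\in\lang_N(Y)$ define
\[
c(v)=w\,\hat b_1\hat b_2\cdots\hat b_{k^2},
\]
where $b_j$ is the subword of $v$ at the positions of the first $km$ letters of the $j$th syllable. The words $b_j$ cover all but a proportion at most $5/k$ of $v$. By (C3), $\Psi(c(v),v)\le5/k+o(1)$, which gives (1). If $c(v)$ and $c(v')$ are near, then $v$ and $v'$ have the same words $b_j$, which gives (2).

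For (3), compare the prefix $w$ of $c(v'')$ with the subword of $c(v)c(v')$ on $[t,t+2\ell)$. If $t\le\ell$ or $t\ge N-\ell$, then they are not near by (b). Otherwise, since $N\ge4\ell$, one half of $[t,t+2\ell)$ lies in $[2\ell,N)$, and they are not near by (a).
\end{proof}

On long stretches of small period the new code will follow $\beta$ and ignore the names. The next lemma lets us avoid such stretches when we want the names to be read.

\begin{lem}\label{lem:scramble}
For all $\eta>0$ and $P\in\N$ there is $L_0$ with the following property. For every $n\ge L_0$ and $u\in\lang_n(X)$ there is $u^\sharp\in E_n(X)$ with $d(u,u^\sharp)\le\eta$ such that at most $\eta n$ positions of $[0,n)$ lie in an interval of length $L_0$ on which $(u^\sharp)^\infty$ has a period less than $P$.
\end{lem}
\begin{proof}
Fix $\kappa>0$ with $J(\kappa)<h$ and an integer $k\ge2/\eta$. At most $a^P$ words of a given length have a period less than $P$. So for large $\ell$ some $w\in\lang_\ell(X)$ is at distance greater than $\kappa$ from all of them. Put $L_0=3k\ell$.

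Cut $u$ into blocks of length $k\ell$ and a shorter remainder, and overwrite the beginning of each block by $w$. The result is $(k\ell/3)$-regular. So it is within $\omega'=\omega(k\ell/3)$ of some $u^\sharp\in E_n(X)$, and $d(u,u^\sharp)\le1/k+\omega'$. At most $\omega'n/(\kappa\ell)$ copies of $w$ are changed in more than $\kappa\ell$ places. Any interval of length $L_0$ contains a complete block. If $(u^\sharp)^\infty$ has a period less than $P$ on it, then it contains one of these changed copies. Hence such intervals cover at most $2L_0\omega'n/(\kappa\ell)=6k\omega'n/\kappa$ positions of $[0,n)$. It remains to take $\ell$ large.
\end{proof}

\subsection{Adding a block code}

\begin{prop}\label{prop:step}
If $\Phi$ is admissible and $0<\delta<1$, then there is a block code $\phi$ such that $\max\{\Phi,e_\phi\}-11\delta$ is admissible.
\end{prop}
\begin{proof}
Take $\Psi$ and $\W$ from Proposition~\ref{prop:pin}. It suffices to find $\phi$ such that
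\[
\Phi'=\max\{\Psi,e_\phi\}-7\delta
\]
is admissible. Let $\rho$ be a width of $\Psi$, and let $f_n$ and $\beta$ be as in (A2) and (A3) for $\Psi$.

\emph{Step 1: constants.} Let $s$ be given by Lemma~\ref{lem:large} for $\W$, and fix an integer $q>1/\delta$. Choose $0<\eps<\delta/25$ with
\begin{equation}\label{eq:eps}
(3+2\log a)\eps+3J(2\eps)\le s/(2q).
\end{equation}
By (A2) there is $n_1$ such that for \emph{all} $n\ge1$ and $u\in\lang_n(X)$,
\begin{equation}\label{eq:n1}
n\Psi(u,f_nu)\le\eps n+n_1,\qquad f_n\text{ is at most $a^{n_1}e^{\eps n}$-to-one}.
\end{equation}
Take $K$ and $\gamma_0$ from Lemma~\ref{lem:names}. Choose $0<\gamma\le\min\{\gamma_0,\eps/\rho\}$ with $J(\gamma)\le\eps$, and put $\eta=\eps\gamma$. Fix $N\ge10$ and $c$ as in Lemma~\ref{lem:names}, with $N$ so large that
\begin{equation}\label{eq:N}
\frac{5(n_1+\rho)}N\le\eps,\quad\frac{5n_1\log a}N\le\eps,\quad H\Bigl(\frac5N\Bigr)+\frac{5\log4}N\le\eps,\quad\omega\Bigl(\frac N{K+6}\Bigr)\le\eta.
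\end{equation}
Choose an integer $P\ge N/\eps$ such that Lemma~\ref{lem:large} (for $\W$ and $s$) and Lemma~\ref{lem:small} (for $s$, $\eta$ and $q$) apply to all $n\ge P$. In the finite case we also take $P$ larger than all least periods in $X$. Finally, take $L_0$ from Lemma~\ref{lem:scramble} for $\eta$ and $P$, and an integer $L\ge\max\{L_0,2P/\eps\}$.

\emph{Step 2: a map on words.} Let $b\in\lang(X)$. An \emph{occurrence} in $b$ is an interval of length $N$ on which $b$ is within distance $\gamma$ of some name $c(v)$. Choose a maximal family of pairwise disjoint occurrences. On each of them write one such $v$. We call the maximal intervals of the remaining positions \emph{plain}. On a plain interval carrying the word $b'$, write $f_{|b'|}b'$. Making these choices once for each $b$, we obtain a word $\Gamma(b)$ of length $|b|$.

\emph{Step 3: the code.} Let $W$ be the clopen set of those $x\in X$ that agree on $[-2P,2P]$ with a periodic point of $X$ of least period less than $P$. We recall Krieger's construction of markers. Cover $X\setminus W$ by clopen sets $U_1,\dots,U_r\subseteq X$ with $U_j\cap\sigma^iU_j=\emptyset$ for $0<i<P$. Put
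\[
F_0=\emptyset,\qquad F_j=F_{j-1}\cup\Bigl(U_j\setminus\bigcup_{|i|<P}\sigma^iF_{j-1}\Bigr).
\]
Call $i$ a \emph{marker} of $x\in X$ if $\sigma^ix\in F_r$. Markers are at least $P$ apart. If there is no marker in $(j-P,j+P)$, then $\sigma^jx\in W$.

For a marker $i$, let $i'\le\infty$ be the next marker, and call $[i,\min\{i',i+L\})$ an \emph{ordinary interval}. Its length is between $P$ and $L$. On each ordinary interval $I$ we put $\phi(x)_I=\Gamma(x_I)$.

The maximal intervals of the remaining positions are called \emph{periodic intervals}. If $t$ belongs to one of them, then $(t-L,t]$ contains no marker. So $\sigma^jx\in W$ for $t-L+P\le j\le t-P$. Two sequences with periods less than $P$ that agree on $2P$ consecutive positions are equal. Therefore
\begin{equation}\label{eq:stretch}
x\text{ agrees on $[t-L,t]$ with a unique point $x'\in X$ of least period less than }P,
\end{equation}
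and $x'$ is the same for all $t$ in the periodic interval. We put $\phi(x)_t=\beta(x')_t$.

The map $\phi\colon X\to\FS$ is continuous and commutes with $\sigma$, and we extend it to a block code. A point of least period less than $P$ has no markers, so
\begin{equation}\label{eq:beta}
\phi(x)=\beta(x)\quad\text{if $x\in X$ has least period less than }P.
\end{equation}

From now on $n$ is any integer with $n\ge P$ in the closing case. In the finite case $n$ is sufficiently large, depending on all choices made so far. The intervals of a word $u\in E_n(X)$ are those of $u^\infty$ in the closing case. In the finite case they are those of a chosen point $x\in X$ with $x_{[0,n)}=u$. There $\phi u$ and $\phi(x)_{[0,n)}$ agree except at a bounded number of positions near the ends.

\medskip
\textbf{Claim 1.} For $u\in E_n(X)$, the word $\phi u$ is $(N/6)$-regular for $Y$ and $\Psi(u,\phi u)\le4\eps$. The map $u\mapsto\phi u$ has loss at most $(3+2\log a)\eps$ on $E_n(X)$.

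\medskip
Consider the closing case. The point $u^\infty$ has least period $n\ge P$, so it has markers by \eqref{eq:stretch}. Its intervals therefore partition the cycle $\Z/n\Z$. There are at most $n/P$ ordinary intervals. Each periodic interval follows an ordinary interval of length $L$, so there are at most $n/L\le\eps n/(2P)$ periodic intervals. Split each of them into a \emph{periodic piece}, whose length is a multiple of the least period of $x'$, and a \emph{remainder} shorter than $P$. Split the ordinary intervals into the chosen occurrences and the plain intervals. This gives at most $4n/N$ pieces of four kinds.

In the finite case we do the same inside $[0,n)$, declaring a bounded number of positions near the ends to be remainders of length one. In both cases there are at most $5n/N$ pieces, at most $\eps n/P$ of them are periodic pieces, and the remainders have total length at most $\eps n$.

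On each piece, $\phi u$ is a word from $\lang(Y)$ or a single letter. Cutting the cycle at $0$ adds at most one piece, so $\phi u$ is $(N/6)$-regular.

The value of $\Psi$ on a chosen occurrence is at most $\eps+\rho\gamma\le2\eps$. On a periodic piece it is at most $0$ by (A3), and on a remainder it is at most $1$. For plain intervals we use \eqref{eq:n1}. By (C3) and \eqref{eq:N},
\[
\Psi(u,\phi u)\le2\eps+\eps+5(n_1+\rho)/N\le4\eps.
\]

Suppose now that $\phi u$ is given. By \eqref{eq:N} there are at most $e^{\eps n}$ possibilities for the pieces and their kinds. Fix one of them. On a chosen occurrence, $u$ is within $\gamma$ of a known name. So by \eqref{eq:n1} there are at most $e^{\eps n}a^{5n_1n/N}\le e^{2\eps n}$ possibilities for $u$ on all occurrences and plain intervals together. There are at most $a^P$ possibilities on each periodic piece, hence at most $a^{\eps n}$ on all of them, and at most $a^{\eps n}$ on the remainders. This proves Claim~1.

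For $v\in E_n(Y)$ write $v=v^1\cdots v^kv^*$ with $|v^j|=N$ and $|v^*|<N$. Put
\[
\hat c(v)=c(v^1)\cdots c(v^k)u^*,
\]
where $u^*\in\lang(X)$ is a fixed word of length $|v^*|$. The word $\hat c(v)$ is $N/(K+1)$-regular for $X$. Since $N\le\eps n$, Lemma~\ref{lem:names}(2) shows that $\hat c$ has loss at most $J(2\eps)$.

\medskip
\textbf{Claim 2.} Suppose that $u\in E_n(X)$ differs from $\hat c(v)$ in at most $3\eta n$ places outside an interval $I$ of length at most $n/q+1$. Suppose also that the periodic intervals of $u$ cover at most $2\eta n$ positions of $[0,n)$. Then $\Psi(u,v)\le2\delta$ and $d(\phi u,v)\le2\delta$.

\medskip
By (C3) we have $\Psi(\hat c(v),v)\le3\eps$. So (C1) and (C2) give
\[
\Psi(u,v)\le3\eps+\frac1q+\frac{1+\rho}n+3\rho\eta\le2\delta.
\]

Let $B_j$ be the interval occupied by $v^j$. Call it \emph{intact} if it misses $I$ and $d(u_{B_j},c(v^j))\le\gamma$. Call it \emph{good} if $1<j<k$, the intervals $B_{j-1},B_j,B_{j+1}$ are intact, and $B_j$ lies in an ordinary interval.

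A good $B_j$ is an occurrence. Any other interval of length $N$ that meets $B_j$ lies in $B_{j-1}\cup B_j$ or in $B_j\cup B_{j+1}$, and on it $u$ is within $2\gamma$ of $\hat c(v)$. By Lemma~\ref{lem:names}(3) it is not an occurrence. So $B_j$ belongs to the maximal family chosen in Step~2. The word $v'$ written on $B_j$ satisfies $d(c(v'),c(v^j))\le2\gamma$, and hence $d(v',v^j)\le\eps$.

We count the positions outside the good intervals.
\begin{itemize}
\item The intervals $B_1$ and $B_k$ and the word $v^*$ account for at most $3N$ positions.
\item The $B_j$ that meet $I$, with their neighbors, account for at most $n/q+1+4N$.
\item At most $3\eta n/(\gamma N)$ other $B_j$ are not intact. With their neighbors they account for at most $9\eps n$.
\item A $B_j$ that does not lie in an ordinary interval either lies in a periodic interval or contains the first or last position of an ordinary one. These account for at most $2\eta n+(2n/P+2)N$.
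\end{itemize}
As $N\le\eps P\le\eps n$, the total is at most $n/q+23\eps n$. Allowing $\eps n$ errors on the good intervals and another $\eps n$ for the ends in the finite case, we get $d(\phi u,v)\le1/q+25\eps\le2\delta$. This proves Claim~2.

\emph{Step 4: admissibility.} We check the assumptions of Lemma~\ref{lem:hall} for $\Phi'$. By Claim~1 and \eqref{eq:pin},
\begin{equation}\label{eq:M1}
\Phi'(u,v)\le0\quad\text{whenever $u\in E_n(X)$ and }\m_{u,v}\in\W.
\end{equation}
So (M1) follows from the choice of $s$ and $P$.

Let $S\subseteq E_n(X)$ be $s$-small. By Claim~1 and \eqref{eq:N}, for each $u$ there is $f'u\in E_n(Y)$ within $\eta$ of $\phi u$. By \eqref{eq:eps}, the map $f'$ has loss at most $s/(2q)$. So Lemma~\ref{lem:small} gives $|f'(S)^+|\ge|S|$. Each $v\in f'(S)^+$ arises from some $\phi u$ with $u\in S$ by overwriting an interval of length at most $n/q+1$ and changing at most $2\eta n$ letters. Then $d(\phi u,v)\le2\delta$, and $\Psi(u,v)\le2\delta$ by Claim~1, (C1) and (C2). Thus $|R_n(S)|\ge|S|$.

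Let $T\subseteq E_n(Y)$ be $s$-small. Choose $g'v\in E_n(X)$ within $\eta$ of $\hat c(v)$, and put
\[
S'=\{u^\sharp:u\in g'(T)^+\}.
\]
Here $u^\sharp$ is given by Lemma~\ref{lem:scramble} if $n>L$. By \eqref{eq:stretch}, the periodic intervals of $u^\sharp$ then cover at most $\eta n$ positions in the closing case, and at most $\eta n+L\le2\eta n$ in the finite case. If $n\le L$, which concerns only the closing case, we put $u^\sharp=u$. Then consecutive markers are at most $L$ apart, so there are no periodic intervals. The losses of $g'$ and of $u\mapsto u^\sharp$ add up to at most $3J(2\eps)\le s/(2q)$, so $|S'|\ge|T|$. By Claim~2, $S'\subseteq R_n^{-1}(T)$. This proves (M2).

Lemma~\ref{lem:hall} now gives (A2), and (A3) for least periods $n\ge P$. For smaller least periods we keep $\beta$, as \eqref{eq:beta} allows. Finally, Lemma~\ref{lem:large}, applied to the sets $E_n(X)$ and $E_n(Y)$, provides pairs $(u,v)$ as in \eqref{eq:M1} with $\m_{u,v}$ arbitrarily close to $\lambda_\theta$. So (A1) follows by continuity.
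\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is part of Proposition~\ref{prop:invariants}. For sufficiency, start with $\Phi_0=0$ and apply Proposition~\ref{prop:step} repeatedly, exchanging the roles of $X$ and $Y$ each time. We obtain admissible costs
\[
\Phi_k=\max\{\Phi_{k-1},e_k\}-2^{-k},\qquad
e_k(\lambda)=\begin{cases}\lambda\{y_0\ne\phi_k(x)_0\}&\text{for odd }k,\\ \lambda\{x_0\ne\psi_k(y)_0\}&\text{for even }k,\end{cases}
\]
where $\phi_k$ and $\psi_k$ are block codes. Note that $\Phi_k\ge e_j-2^{1-j}$ for $j\le k$. Let $\Lambda$ be the set of invariant measures $\lambda$ on $X\times Y$ such that $e_j(\lambda)\le2^{1-j}$ for all $j$. By (A1), $\lambda_\theta\in\Lambda$.

Let $\mu\in\Ms(X)$ and let $f_n$ be as in (A2) for $\Phi_k$. Take a limit point $\lambda_k$ of the measures
\[
\sum_{u\in\lang_n(X)}\mu[u]\,\m_{u,f_nu}
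\]
as $n\to\infty$. It is carried by $X\times Y$, its first marginal is $\mu$, and $\Phi_k(\lambda_k)\le0$ by convexity. Any limit point of $(\lambda_k)$ lies in $\Lambda$. So every measure on $X$ is the first marginal of an element of $\Lambda$. By symmetry, every measure on $Y$ is the second marginal of one.

Define $\phi(x)=\lim\phi_k(x)$ along odd $k$ and $\psi(y)=\lim\psi_k(y)$ along even $k$, wherever these limits exist. By the Borel--Cantelli lemma, for each $\lambda\in\Lambda$ we have $y=\phi(x)$ and $x=\psi(y)$ almost surely. Hence the invariant Borel sets
\[
X_0=\{x\in X:\phi(x)\in Y,\ \psi(\phi(x))=x\},\qquad Y_0=\{y\in Y:\psi(y)\in X,\ \phi(\psi(y))=y\}
\]
are full, and $\phi\colon X_0\to Y_0$ is a shift-commuting bijection with inverse $\psi$. For odd $j$ and every $\mu\in\Ms(X)$ we have $\mu\{\phi_j(x)_0\ne\phi(x)_0\}\le2^{1-j}$, and likewise for $\psi$. So $\phi$ is a uniform isomorphism. Since $\lambda_\theta\in\Lambda$, it agrees with $\theta$ almost everywhere for $\mu_X$.
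\end{proof}

\section{Hyperbolic and minimal examples}\label{sec:examples}

\subsection{Systems with specification}
Definition~\ref{def:uniform} extends to homeomorphisms of compact metric spaces. We call a Borel conjugacy $\phi$ between full sets a uniform isomorphism if both $\phi$ and $\phi^{-1}$ have the following property: for every continuous $f$ and $\eps>0$ there is a continuous $g$ with $\int|f\circ\phi-g|\,d\mu<\eps$ for all invariant $\mu$. Such maps are closed under composition.

For shift spaces the two definitions agree. One implication was noted in the proof of Proposition~\ref{prop:invariants}(2). For the other, approximate the indicator of $\{\phi(x)_0=b\}$ by a locally constant function $g_b$, and let the block code output a letter $b$ that maximizes $g_b(x)$.

Recall that a shift space $X$ has the \emph{specification property} if for some $k$ any two words $u,w\in\lang(X)$ can be joined into a word $uvw\in\lang(X)$ with $|v|=k$. All mixing sofic shifts have this property.

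\begin{cor}\label{cor:spec}
Consider the systems of positive entropy that are shift spaces with the specification property or topologically mixing basic sets of Axiom~A diffeomorphisms. Two such systems are uniformly isomorphic if and only if they have the same zeta function.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that each system is uniformly isomorphic to a finitely determined shift space with the closing property.

A shift space with specification satisfies condition (3) of Lemma~\ref{lem:words}, see also \cite{CKKK,Austin}. It has a synchronizing word $w$ \cite{Bertrand}. By changing a bounded number of letters we can turn any long $u\in\lang(X)$ into a word $u'$ that begins with $w$ and satisfies $u'w\in\lang(X)$. Then $(u')^\infty\in X$, so the closing property holds. The measure of maximal entropy is unique \cite{Bowen74} and Bernoulli \cite{Climenhaga}.

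A mixing basic set $(\Omega,T)$ is expansive, has the periodic specification property, and has a unique measure of maximal entropy, which is Bernoulli \cite{Bowen71,Bowen75}. It is finite-dimensional and has countably many periodic points. By \cite{Kulesza,Lindenstrauss}, such a system has finite Borel partitions $\{\Omega_b\}$ of arbitrarily small diameter whose boundaries are null for all invariant measures. Take one with diameter less than an expansivity constant, and let $X$ be the closure of the set of itineraries. The natural factor map $X\to\Omega$ is one-to-one over the orbits that avoid the boundaries, and these orbits form a full set.

Let $\partial_\eta$ be the closed set of points within distance $\eta$ of two different atoms. By compactness, $\sup_\mu\mu(\partial_\eta)\to0$ as $\eta\to0$. The indicator of each atom agrees off $\partial_\eta$ with a continuous function with values in $[0,1]$. So the factor map is a uniform isomorphism.

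Given $\eps>0$, choose $\eta$ such that all long orbit segments visit $\partial_\eta$ with frequency less than $\eps$. The long pieces of an $N$-regular word $u$ of length $n$ are itineraries of orbit segments. After shortening each by a bounded amount, we can $\eta$-trace them by a point of period $n$. Its itinerary differs from $u$ in at most $\eps n+O(n/N)$ places, where the constant depends only on $\eta$ and $\eps$. Hence $X$ is $\dbar$-stable by Lemma~\ref{lem:words}, and it has the closing property.
\end{proof}

\begin{exmp}
The matrices $A=\left(\begin{smallmatrix}4&1\\1&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right)$ have the same characteristic polynomial, so their edge shifts are uniformly isomorphic. These shifts are not conjugate, or even flow equivalent, because the cokernels of $I-A$ and $I-B$ are $\Z/4\Z$ and $(\Z/2\Z)^2$.
\end{exmp}

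\begin{exmp}
Let $X=Y$ be a full shift. Theorem~\ref{thm:main} says that every automorphism of the uniform Bernoulli measure that commutes with the shift extends to a uniform automorphism. In particular, it extends to a symmetry of the whole simplex of invariant measures.
\end{exmp}

\subsection{A finitely determined minimal shift space}
The following construction is modeled on the minimal example in \cite{CKKK}, which is attributed there to ideas of Oprocha. We add control of the measure of maximal entropy.

\begin{prop}\label{prop:minimal}
Every mixing sofic shift $X_1$ of positive entropy contains a finitely determined minimal shift space of positive entropy.
\end{prop}
\begin{proof}
We construct mixing sofic shifts $X_1\supseteq X_2\supseteq\cdots$ of positive entropy. Suppose that $X_j$ is given, and let $\mu_j$ be its measure of maximal entropy. By (O2) and upper semicontinuity, there is $0<s_j<h(X_j)$ such that every ergodic measure on $X_j$ of entropy at least $h(X_j)-s_j$ is within $2^{-j}$ of $\mu_j$ in $\dbarm$.

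Present $X_j$ by a strongly connected aperiodic labeled graph. Fix a vertex $o$ and a closed path at $o$ whose label $w_j$ contains all words from $\lang_j(X_j)$. Let $X_{j+1}$ consist of the shifts of all concatenations of words $w_ju$, where $u$ labels a closed path at $o$ of length $\ell_j$ or $\ell_j+1$. For large $\ell_j$ this is a mixing sofic subshift of $X_j$.

Cut a point of $X_j$ into blocks of length $|w_j|+\ell_j$. We can turn it into a point of $X_{j+1}$ by changing in each block a number of letters that is bounded independently of $\ell_j$. Doing so with a random phase, we see that every measure on $X_j$ is within $\eps_j$ of $\Ms(X_{j+1})$ in $\dbarm$, where $\eps_j\to0$ as $\ell_j\to\infty$. We choose the lengths inductively so that $h(X_{j+1})>0$, the sum $r_j=\sum_{i\ge j}\eps_i$ is less than $2^{-j}$, and measures at distance at most $r_j$ have entropies within $s_j$ of each other.

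Let $X=\bigcap_jX_j$. Each word of $\lang_j(X)$ appears in $w_j$, and hence in every point of $X$. So $X$ is minimal. By completeness of $\dbarm$, every measure on $X_j$ is within $r_j$ of $\Ms(X)$. Since each $X_j$ is $\dbar$-stable and contains $X$, it follows that $X$ is $\dbar$-stable. It also follows that $h(X)\ge h(X_j)-s_j>0$ for all $j$. So every ergodic measure of maximal entropy on $X$ is the $\dbarm$-limit of $(\mu_j)$. Hence this measure is unique, and it is Bernoulli by (O3).
\end{proof}

\begin{cor}\label{cor:aperiodic}
For every $h>0$ there is a finitely determined shift space of entropy $h$ without periodic points, and it is unique up to uniform isomorphism. If $M$ is any such shift space, and $X$ and $Y$ are finitely determined with $h(X)=h(Y)$, then $X\times M$ and $Y\times M$ are uniformly isomorphic.
\end{cor}
\begin{proof}
A product of two finitely determined shift spaces is finitely determined. Indeed, it satisfies condition (3) of Lemma~\ref{lem:words}. A measure of maximal entropy on it joins the two Bernoulli measures and has the sum of their entropies, so it is their product by Berg's theorem \cite{Berg}.

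Proposition~\ref{prop:minimal} gives a finitely determined minimal shift space $M_0$ with $0<h(M_0)<h$. The two-sided $\beta$-shift of entropy $h-h(M_0)$ is $\dbar$-stable \cite{KKK,CKKK}, and its measure of maximal entropy is unique and Bernoulli, see \cite{Hochman13} and the references there. Its product with $M_0$ has entropy $h$ and no periodic points. The remaining statements follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}[Some open questions]
Theorem~\ref{thm:main} does not cover finitely determined shift spaces that have infinitely many periodic points but lack the closing property. Corollary~\ref{cor:aperiodic} classifies them only after multiplication by $M$. Which further invariants do they have?

Our proof needs Bernoullicity in Lemma~\ref{lem:large}. Are there two $\dbar$-stable shift spaces without periodic points whose unique measures of maximal entropy are isomorphic, but which are not uniformly isomorphic? Do the particular minimal and proximal examples of \cite{CKKK} have a unique, Bernoulli measure of maximal entropy? Finally, for mixing shifts of finite type with equal zeta functions, can the uniform isomorphism be chosen to be a homeomorphism between full sets?
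\end{rem}

\end{document}
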